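\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bP{\mathbb{P}}
\newcommand\FF{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\RR{\mathcal{R}}
\newcommand\form[1]{\langle #1\rangle}
\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rot{rot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The combination theorem for flexible groups]
{A short proof of the combination theorem for flexible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

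\begin{abstract}
We give a short proof of the theorem of Kim, Koberda and Mj that flexibility,
a strong form of abundance of indiscrete faithful representations into
$\PSL_2(\bR)$, passes to free products and to certain amalgams and HNN
extensions. The proof rests on the trace of a product of rank-one matrices.
It uses no ping--pong and no algebraic geometry, and it allows maximal abelian
subgroups in place of malnormal ones in the case of amalgams. We also prove,
without any structure theory for limit groups, that every nontrivial limit
group has uncountably many faithful circle actions which lift to the line and
are pairwise not semi-conjugate.
\end{abstract}

\maketitle

\section{Introduction}

In this note, we revisit the main tool with which Kim, Koberda and
Mj~\cite{KKM} construct exotic group actions on the circle, namely their
Combination Theorem for Flexible Groups. The theorem is proved by bending a
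representation along an abelian subgroup, and the difficulty is to show that
bending changes the trace of every reduced word. We check this at a single
degenerate value of the bending parameter, where all the matrices involved have
rank one.

\subsection{Basic notions}
\emph{All abstract groups are countable, and $G$ stands for $\PSL_2(\bR)$.}
For an invertible complex $2\times2$ matrix $g$, put
\[\tau(g)=(\tr g)^2/\det g.\]
This is unchanged by conjugation and by scaling, and it equals $\tr^2$ on $G$.
We write $h^g=g^{-1}hg$, and $T_L$ for the set of elements of finite order in a
group $L$. A subgroup $C\le A$ is \emph{malnormal} when $C\cap C^a=1$ for every
$a\in A\setminus C$.

A \emph{representation} is a homomorphism $\rho\colon L\to G$. It is
\emph{indiscrete} if its image is not discrete, \emph{parabolic-free} if $1$ is
the only element of its image with $\tau=4$, and \emph{liftable} if it factors
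through the universal covering group $\tilde G\to G$. A set of representations
is \emph{tracially disjoint} if the sets $\tau\rho(L\setminus T_L)$, one for
each member $\rho$, are pairwise disjoint.

\begin{defn}[cf.~\cite{KKM}]
Let $L\neq T_L$. We call $L$ \emph{flexible}, and write $L\in\FF$, when some
uncountable tracially disjoint set consists of indiscrete, faithful,
parabolic-free representations of $L$. When these can all be taken liftable, we
call $L$ \emph{liftable-flexible} and write $L\in\FF^\sim$.
\end{defn}

In~\cite{KKM} the definition is made for finitely generated groups. For those,
the condition $L\ne T_L$ is automatic, because a finitely generated linear
torsion group is finite by Schur's theorem. So the two definitions agree there.
We admit countable groups because the subgroups $A$ and $B$ in parts (4) and (5)
below need not be finitely generated.

\subsection{The Combination Theorem}

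\begin{thm}[Kim--Koberda--Mj]\label{thm:main}
Let $\HH$ be either of the classes $\FF$ and $\FF^\sim$.
\begin{enumerate}
\item The class $\HH$ contains $\bZ$.
\item It is closed under passing to subgroups of finite index.
\item It is closed under free products of two groups.
\item Let $L=\form{A,B}\in\HH$, and let $C\le A\cap B$ be a nontrivial abelian
group which is malnormal in each of $A$ and $B$. Then $A\ast_C B\in\HH$.
\item Let $L=\form{A,s}\in\HH$, and let $C$ be a nontrivial abelian group such
that $C$ and $C^s$ are malnormal subgroups of $A$. If $s$ centralizes $C$, or if
$C$ is not conjugate to $C^s$ in $A$, then
\[\form{A,t\mid t^{-1}ct=c^s\text{ for }c\in C}\in\HH.\]
\item The free product of a group in $\FF$ with a finite cyclic group is in
$\FF$.
\end{enumerate}
\end{thm}

\subsection{Exotic actions of limit groups}
A finitely generated group $L$ is a \emph{limit group} if each finite subset of
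$L\setminus1$ is disjoint from the kernel of some homomorphism to a free group.
The \emph{rotation spectrum} of a circle action is the set of rotation numbers
of its elements. We also give a direct proof of the principal application
in~\cite{KKM}.

\begin{thm}[Kim--Koberda--Mj]\label{thm:limit}
A nontrivial limit group $L$ lies in $\FF^\sim$. It has uncountably many faithful
actions on $S^1$ which lift to $\bR$, and whose rotation spectra are infinite and
pairwise meet only in $0$. No two of these are semi-conjugate, even after
precomposing with automorphisms of $L$.
\end{thm}

\subsection{Notes and References}

\subsubsection{The original proof}
In~\cite{KKM}, a ping--pong argument gives a Topological Baumslag Lemma. A
Projective Baumslag Lemma is deduced from it, using complexification and Zariski
density for elliptic subgroups. This leads to two Pulling-Apart Lemmas. There the
two alternatives in part (5) are treated separately, and the second divides into
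five cases. Limit groups are then reached through their description as iterated
generalized doubles~\cite{CG}.

We keep from~\cite{KKM} the bending families and the reformulation of
flexibility in Lemma~\ref{lem:criterion}, which we reprove. The Baumslag and
Pulling-Apart Lemmas are replaced by the two observations of
Section~\ref{sec:rank-one}. The saving comes from attaching to each end of an
edge a single point of $\bP^1(\bC)$, rather than a pair of fixed points. The
hypotheses of the theorem then identify the stabilizers of these points, and in
part (5) both alternatives say the same thing: the two points lie in different
orbits. Elliptic and hyperbolic subgroups are handled together.

\subsubsection{Leading terms}
Proving faithfulness by isolating a leading coefficient is an old idea, found in
Wehrfritz~\cite{Wehrfritz} and Shalen~\cite{Shalen}. The closest precedent is
\cite[Proposition 1.3]{Shalen}, on amalgams in $\SL_2(\bC)$, and our computation
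for amalgams is Shalen's in coordinate-free form. DeBlois and Kent~\cite{DK}
adapted it to surface groups in $G$. Button~\cite{Button} used it in
$\SL_2(\bC)$, together with the commutator observation behind
Lemma~\ref{lem:stab}, and he also treated HNN extensions whose stable letter
centralizes a cyclic subgroup. Recently Douba and Tsouvalas~\cite{DT} have used
leading terms to prove linearity of amalgams, and Wu and Ye~\cite{WY} have used
rank-one leading coefficients for general graphs of groups. We claim no novelty
for this device. Our point is that, combined with Lemmas~\ref{lem:family}
and~\ref{lem:stab}, it proves all of Theorem~\ref{thm:main}.

\subsubsection{Generic representations}
Baire category arguments embed limit groups in Lie groups in~\cite{BGSS,BG} and
in \cite[Lemma 27]{Louder}. Such an argument is also sketched in~\cite{KKM},
where it is noted that it misses both liftability and the Fuchsian case. We
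recover both by working in a connected analytic stratum of the representation
variety instead of an irreducible component. Part (c) of Lemma~\ref{lem:family}
is a variant of the theorem of Chuckrow and J{\o}rgensen on limits of discrete
groups~\cite{Chuckrow,Jorgensen}.

\subsection{Outline}
Section~\ref{sec:prelim} reduces flexibility to a statement about traces in an
analytic family. Section~\ref{sec:rank-one} contains the rank-one computation,
and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:limit}, which depends only on Section~\ref{sec:prelim}, proves
Theorem~\ref{thm:limit}. We do not revisit the other results of~\cite{KKM}, such
as those on Fuchsian groups with torsion or on mapping class groups.

\section{Preliminaries}\label{sec:prelim}

We let $G$ act on the set $\bP^1(\bC)$ of lines in $\bC^2$, and use the following
classical facts.
\begin{itemize}
\item Two nontrivial elements of $G$ commute exactly when they have the same
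fixed points, and discrete abelian subgroups of $G$ are
cyclic~\cite[\S2.3]{Katok}.
\item There is an open neighborhood $U$ of $1$ in $G$ such that any two elements
of $U$ lying in a common discrete subgroup commute. This is the Zassenhaus
Lemma~\cite[Theorem 8.16]{Raghunathan}, since connected nilpotent Lie subgroups
of $G$ are abelian.
\end{itemize}

\subsection{Avoiding countable sets}
Let $E=\tau(T_G\setminus1)$. Note that $4\notin E$, and that $g\in G$ has finite
order whenever $\tau(g)\in E$. We call a countable set
$W\subseteq\bR\setminus E$ \emph{admissible} if $4\in W$. A representation $\rho$
\emph{avoids} $W$ if $\tau\rho(g)\notin W$ for all $g\ne1$. Since $4\in W$, such
a representation is faithful and parabolic-free.

\begin{lem}\label{lem:criterion}
Let $L\ne T_L$ and $\RR\subseteq\Hom(L,G)$. Then $\RR$ contains an uncountable
tracially disjoint set of faithful parabolic-free representations if and only if
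every admissible set is avoided by some member of $\RR$.
\end{lem}

\begin{proof}
Suppose $\Lambda$ is such a set and $W$ is admissible. Each $w\in W$ lies in
$\tau\rho(L\setminus T_L)$ for at most one $\rho\in\Lambda$. Any
$\rho\in\Lambda$ other than these countably many avoids $W$, as
$\tau\rho(T_L\setminus1)\subseteq E$.

For the converse, take a maximal tracially disjoint set $\Lambda$ of faithful
parabolic-free members of $\RR$. If it were countable, then
$\{4\}\cup\bigcup_{\rho\in\Lambda}\tau\rho(L\setminus T_L)$ would be admissible.
A member of $\RR$ avoiding this set lies outside $\Lambda$, because $L\ne T_L$,
and could be added to $\Lambda$.
\end{proof}

\subsection{Analytic families}

\begin{lem}\label{lem:family}
Let $M$ be a connected real-analytic manifold. Let $\rho_m\colon\Gamma\to G$, for
$m\in M$, be representations such that $m\mapsto\rho_m(g)$ is analytic for each
$g\in\Gamma$. Let $o\in M$, and let $W$ be admissible.
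\begin{enumerate}
\item[(a)] Suppose that for no $g\ne1$ is the function $m\mapsto\tau\rho_m(g)$
constant with value in $W$. Then $\rho_m$ avoids $W$ for a dense set of $m$.
\item[(b)] If $\rho_o$ is liftable, then so is every $\rho_m$.
\item[(c)] If $\rho_o$ is indiscrete, then so is every faithful $\rho_m$ with $m$
sufficiently close to $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $g\ne1$ and $w\in W$, the analytic function $\tau\rho_m(g)-w$ is not
identically zero, so its zero set is closed and nowhere dense. Apply Baire's
theorem.

(b) Along a path from $o$ to $m$, lift each path $\rho_\bullet(g)$ to a path
$\tilde\rho_\bullet(g)$ in $\tilde G$, starting from a given lift of $\rho_o$.
Then $\tilde\rho_\bullet(gh)=\tilde\rho_\bullet(g)\tilde\rho_\bullet(h)$ by
uniqueness of path lifting.

(c) Suppose that $\rho_{m_j}$ is discrete and faithful, with $m_j\to o$. Any two
elements of $\rho_o^{-1}(U)$ are sent into $U$ by $\rho_{m_j}$ for large $j$, so
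they commute. Thus $K=\form{\rho_o^{-1}(U)}$ is abelian. As $K$ embeds discretely
in $G$, it is cyclic, say $K=\form{c}$. The group $\rho_o(K)$ contains
$\rho_o(\Gamma)\cap U$ and so is indiscrete. Hence $\rho_o(c)$ is elliptic of
infinite order. For large $j$ the element $\rho_{m_j}(c)$ is still elliptic, and
it has infinite order by faithfulness. This contradicts discreteness.
\end{proof}

\section{Rank-One Degeneration}\label{sec:rank-one}

\begin{lem}\label{lem:rank-one}
Let $N_1,\dots,N_k$, with $k\ge1$, be $2\times2$ matrices over $\bC[x]$ of
determinant $x$. Suppose that each $N_i(0)$ has rank one and that
\[\im N_{i+1}(0)\ne\ker N_i(0)\qquad\text{for all $i$ modulo $k$}.\]
Then $\tau(N_1(x)\cdots N_k(x))$ takes each value at only finitely many
$x\in\bC^\times$.
\end{lem}

\begin{proof}
Let $f=\tr(N_1\cdots N_k)$. Write $N_i(0)=v_i\ell_i$ for a column $v_i$ and a
row $\ell_i$. Then $f(0)=\prod_i\ell_iv_{i+1}\ne0$. So for each $w$, the
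polynomial equation $f(x)^2=wx^k$ fails at $x=0$ and has finitely many solutions.
\end{proof}

\begin{lem}\label{lem:stab}
Let $A\le G$ be parabolic-free, and let $C\ne1$ be a malnormal abelian subgroup
of $A$ fixing $p\in\bP^1(\bC)$. Then $\Stab_A(p)=C$.
\end{lem}

\begin{proof}
The commutator of two elements fixing $p$ is unipotent. So $\Stab_A(p)$ is
abelian. It therefore centralizes $C$, and malnormality forces it to equal $C$.
\end{proof}

We now describe the bending parameter. Let $p\neq q$ be points of $\bP^1(\bC)$
which are either both real or complex conjugate. Let $P$ be the projection of
$\bC^2$ with image $p$ and kernel $q$, and let $Q=I-P$. For $x\in\bC^\times$ we
have the M\"obius transformations
\begin{equation}\label{eq:nu}
\nu_x=P+xQ,\qquad \nu_x^{-1}=xP+Q,
\end{equation}
where both matrices have determinant $x$. They commute with every M\"obius
transformation that fixes both $p$ and $q$.

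Let $M=(0,\infty)$ if $p$ and $q$ are real, and let $M$ be the unit circle
otherwise. Then $x\mapsto\nu_x$ is an analytic map $M\to G$ with $\nu_1=1$.
Indeed, $P$ and $Q$ are real in the first case. In the second case $Q=\bar P$,
and $\nu_{e^{2i\theta}}$ is represented by the real matrix
$e^{-i\theta}P+e^{i\theta}\bar P$ of determinant one.

\section{Proof of the Combination Theorem}\label{sec:proof}

Fix an admissible set $W$. Call a representation \emph{good} if it avoids $W$, is
indiscrete, and is liftable in the case $\HH=\FF^\sim$. Each group in a
conclusion of Theorem~\ref{thm:main} visibly has an element of infinite order. By
Lemma~\ref{lem:criterion}, the groups assumed to be in $\HH$ have good
representations, and it suffices to find one for each group in a conclusion.

For part (1), map a generator to the rotation through an angle $\theta$ such that
$4\cos^2(n\theta/2)\notin W$ for all $n\ge1$. Only countably many angles are
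excluded. The image is an infinite group of rotations, hence indiscrete, and
every representation of $\bZ$ lifts. For part (2), a good representation
restricts to a good representation of any subgroup of finite index.

\subsection{The bending families}
In the remaining parts, let $\Gamma$ be the group in the conclusion.

In parts (3) and (6), write $\Gamma=A\ast B$ and put $C=1$. Embed the factors in
$G$ by good representations, except that the finite cyclic factor $B$ in (6) is
embedded as a group of rotations. This too avoids $W$, since
$W\cap E=\varnothing$. Choose distinct real points $p,q$ outside the countable
set of fixed points of nontrivial elements of $A\cup B$.

In parts (4) and (5), identify $L$ with its image under a good representation.
The nontrivial elements of $C$ commute and are not parabolic, so they share two
fixed points $p\ne q$, which are both real or complex conjugate.

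With $\nu_x$ as in \eqref{eq:nu}, define $\rho_x\colon\Gamma\to G$ for $x\in M$ by
\begin{align*}
\rho_x(a)&=a,&\rho_x(b)&=\nu_xb\nu_x^{-1}&&\text{in parts (3), (4), (6)},\\
\rho_x(a)&=a,&\rho_x(t)&=\nu_xs&&\text{in part (5)},
\end{align*}
where $a\in A$ and $b\in B$. These are homomorphisms because $\nu_x$ centralizes
$C$, and they form an analytic family.

In parts (4) and (5), $\rho_1$ is the natural surjection $\Gamma\to L$ followed
by the good representation of $L$. In parts (3) and (6), it is the free product
of the two embeddings. So $\rho_1$ is indiscrete, and it is liftable if
$\HH=\FF^\sim$. By Lemma~\ref{lem:family} with $o=1$, some $\rho_x$ is good,
provided that for no $g\ne1$ is $\tau\rho_x(g)$ a constant belonging to $W$.

If $g\ne1$ is conjugate into $A$ or $B$, then $\tau\rho_x(g)$ is a constant
outside $W$. For all other $g\neq1$ we show that it is not constant, by verifying
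the hypothesis of Lemma~\ref{lem:rank-one}. We represent elements of $G$ by
matrices of determinant one.

\subsection{Free products and amalgams}
In parts (3), (4) and (6) we have
\[\Stab_A(p)=C=\Stab_B(q),\]
by the choice of $p,q$ when $C=1$, and by Lemma~\ref{lem:stab} otherwise. After a
conjugation, $g=a_1b_1\cdots a_kb_k$ with $k\ge1$, $a_i\in A\setminus C$ and
$b_i\in B\setminus C$. So $\rho_x(g)$ is represented by
\[\prod_{i=1}^k a_i(P+xQ)\cdot b_i(xP+Q).\]
At $x=0$ the factors become $a_iP$, with image $a_ip$ and kernel $q$, and $b_iQ$,
with image $b_iq$ and kernel $p$. Since $b_iq\ne q$ and $a_{i+1}p\ne p$ for all
$i$ modulo $k$, Lemma~\ref{lem:rank-one} applies.

\subsection{HNN extensions}
In part (5), put
\[p_1=p,\qquad p_{-1}=s^{-1}q,\qquad C_1=C,\qquad C_{-1}=C^s.\]
Then $\Stab_A(p_\epsilon)=C_\epsilon$ for $\epsilon=\pm1$, by
Lemma~\ref{lem:stab}.

\emph{The points $p_1$ and $p_{-1}$ lie in different $A$-orbits.} If $C$ and $C^s$
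are not conjugate in $A$, this holds because the stabilizers are not conjugate.
If $s$ centralizes $C$, then $p_{-1}=q$ and both stabilizers equal $C$. An element
of $A$ taking $p$ to $q$ would then normalize $C$, so it would lie in $C$ and fix
$p$, which is impossible.

After a conjugation, $g=a_1t^{\epsilon_1}\cdots a_kt^{\epsilon_k}$ with $k\ge1$,
$a_i\in A$ and $\epsilon_i=\pm1$. Take $k$ minimal. Then, with indices modulo $k$,
\begin{equation}\label{eq:reduced}
\epsilon_{i+1}=-\epsilon_i\quad\Longrightarrow\quad
a_{i+1}\notin C_{\epsilon_{i+1}},
\end{equation}
since otherwise a defining relation would shorten a cyclic permutation of the
word. The element $\rho_x(g)$ is represented by $\prod_i a_iR_{\epsilon_i}(x)$,
where
\[R_1(x)=(P+xQ)s,\qquad R_{-1}(x)=s^{-1}(xP+Q).\]
The matrix $R_\epsilon(0)$ has image $p_\epsilon$ and kernel $p_{-\epsilon}$. So
the hypothesis of Lemma~\ref{lem:rank-one} reads
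\[a_{i+1}\,p_{\epsilon_{i+1}}\ne p_{-\epsilon_i}.\]
When $\epsilon_{i+1}=\epsilon_i$, the two sides lie in different $A$-orbits. When
$\epsilon_{i+1}=-\epsilon_i$, the condition is exactly \eqref{eq:reduced}. This
completes the proof of Theorem~\ref{thm:main}.\qed

\begin{rem}
The proof of Lemma~\ref{lem:stab} only needs $C$ to be a maximal abelian subgroup
of $A$, and malnormality was used elsewhere only when $s$ centralizes $C$. So
part (4), and part (5) in the non-conjugate case, hold with ``maximal abelian''
in place of ``malnormal''. This allows a hyperbolic subgroup $C$ that is inverted
by an involution of $A$. Such an involution exchanges $p$ and $q$, a situation
excluded by the Projective Baumslag Lemma of~\cite{KKM}.
\end{rem}

\section{Limit Groups}\label{sec:limit}

We need one more classical fact: a real algebraic subset of $\bR^d$ is a finite
union of connected real-analytic submanifolds~\cite[Proposition 2.9.10]{BCR}.
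Below, we regard homomorphisms to $\SL_2(\bR)$ as representations by projecting
to $G$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix an admissible set $W$. Choose surjections $f_n$ from $L$ onto nontrivial free
groups such that each $g\ne1$ lies in $\ker f_n$ for only finitely many $n$.

If $F$ is free of finite rank $r\geq1$, then
$\Hom(F,\SL_2(\bR))=\SL_2(\bR)^r$ is a connected analytic manifold. For $u\ne1$,
the function $\sigma\mapsto\tau\sigma(u)$ is not constant, as it equals $4$ at the
trivial representation and exceeds $4$ at a Schottky representation. By
Lemma~\ref{lem:family}(a), there is thus a homomorphism
$\sigma_n\colon f_n(L)\to\SL_2(\bR)$ which avoids $W$ and sends a basis element to
an element with $\tau<4$. Put $\lambda_n=\sigma_n\circ f_n$. It is liftable, since
it factors through a free group.

As $L$ is finitely generated, $\Hom(L,\SL_2(\bR))$ is a real algebraic set. So
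some connected analytic submanifold $M$ of it contains $\lambda_n$ for infinitely
many $n$. For each $g\ne1$ we have $\tau\lambda_n(g)\notin W$ for all large $n$.
Hence Lemma~\ref{lem:family}(a) applies to the family $M$. Fix $\lambda_n\in M$
and $g_0\in L$ with $\tau\lambda_n(g_0)<4$. We obtain $\rho\in M$ near $\lambda_n$
which avoids $W$ and satisfies $\tau\rho(g_0)<4$. It is liftable by
Lemma~\ref{lem:family}(b). Since $L$ is torsion-free and $\rho$ is faithful,
$\rho(g_0)$ is an irrational rotation.

Now apply Lemma~\ref{lem:criterion} to the set $\RR$ of liftable representations
whose image contains an irrational rotation. These are indiscrete, so the
resulting uncountable set $\Lambda$ shows that $L\in\FF^\sim$.

Each member of $\Lambda$ acts faithfully on $S^1=\bP^1(\bR)$ with infinite
rotation spectrum, and the action lifts to $\bR$ through $\tilde G$. An element
$h\in G$ with $\rot h\ne0$ is elliptic and satisfies
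$\tau(h)=4\cos^2(\pi\rot h)$. So tracial disjointness implies that distinct
members of $\Lambda$ share no nonzero rotation number. Finally, the rotation
spectrum is unchanged by automorphisms of $L$ and by
semi-conjugacy~\cite{Ghys}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.~Barlev and T.~Gelander, \emph{Compactifications and algebraic
completions of limit groups}, J. Anal. Math. \textbf{112} (2010), 261--287.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem{BGSS} E.~Breuillard, T.~Gelander, J.~Souto and P.~Storm, \emph{Dense
embeddings of surface groups}, Geom. Topol. \textbf{10} (2006), 1373--1389.

\bibitem{Button} J.~O.~Button, \emph{Groups possessing only indiscrete embeddings
in $\SL(2,\bC)$}, arXiv:1210.2691.

\bibitem{CG} C.~Champetier and V.~Guirardel, \emph{Limit groups as limits of free
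groups}, Israel J. Math. \textbf{146} (2005), 1--75.

\bibitem{Chuckrow} V.~Chuckrow, \emph{On Schottky groups with applications to
Kleinian groups}, Ann. of Math. (2) \textbf{88} (1968), 47--61.

\bibitem{DK} J.~DeBlois and R.~P.~Kent IV, \emph{Surface groups are frequently
faithful}, Duke Math. J. \textbf{131} (2006), 351--362.

\bibitem{DT} S.~Douba and K.~Tsouvalas, \emph{Matrix entries, unipotents, and
linearity of amalgams}, arXiv:2603.23969.

\bibitem{Ghys} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2)
\textbf{47} (2001), 329--407.

\bibitem{Jorgensen} T.~J{\o}rgensen, \emph{On discrete groups of M\"obius
transformations}, Amer. J. Math. \textbf{98} (1976), 739--749.

\bibitem{Katok} S.~Katok, \emph{Fuchsian groups}, University of Chicago Press,
1992.

\bibitem{KKM} S.~Kim, T.~Koberda and M.~Mj, \emph{Flexibility of group actions on
the circle}, Lecture Notes in Math., vol.~2231, Springer, 2019;
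arXiv:1610.04098.

\bibitem{Louder} L.~Louder, \emph{Simple loop conjecture for limit groups},
arXiv:1106.1350.

\bibitem{Raghunathan} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups},
Springer, 1972.

\bibitem{Shalen} P.~B.~Shalen, \emph{Linear representations of certain amalgamated
products}, J. Pure Appl. Algebra \textbf{15} (1979), 187--197.

\bibitem{Wehrfritz} B.~A.~F.~Wehrfritz, \emph{Generalized free products of linear
groups}, Proc. London Math. Soc. (3) \textbf{27} (1973), 402--424.

\bibitem{WY} X.~Wu and S.~Ye, \emph{$3$-manifold groups are linear},
arXiv:2610.17608.

\end{thebibliography}

\end{document}
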